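\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem*{ProductLemma}{Product Lemma}
\theoremstyle{definition}
\newtheorem{definition}[Theorem]{Definition}
\newtheorem{remark}[Theorem]{Remark}

\newcommand{\cac}{\mathcal{C}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\actdim}{\operatorname{actdim}}
\numberwithin{equation}{section}

\title{Properly discontinuous actions and odd maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Schreve proved that a product of $k$ Kapovich--Kleiner or Hruska--Stark--Tran groups, each with a gluing degree divisible by $4$, has no proper action on a contractible $3k$-manifold. We give a short proof: such an action would produce an odd map of degree zero, contradicting Borsuk's theorem. The same construction shows that the action dimension of these products is exactly $4k$.

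\medskip
\noindent\textbf{AMS classification numbers}. Primary: 20F65, 57S30. Secondary: 55M20, 55R80.
\end{abstract}

\section{Introduction}

The \emph{action dimension} $\actdim(G)$ of a group $G$ is the least $N$ such that $G$ acts properly discontinuously on a contractible $N$-manifold. It was introduced by Bestvina, Kapovich and Kleiner \cite{bkk}, who bounded it from below using a coarse van Kampen obstruction. Their bound applies equally to uniform embeddings, so it cannot tell a group from a subgroup of finite index.

The action dimension can. Kapovich--Kleiner \cite{kk} and Hruska--Stark--Tran \cite{hst} studied the fundamental groups of complexes made by attaching an annulus to hyperbolic surfaces along two covering maps of circles; the definitions are in Section \ref{s:examples}. Using coarse Alexander duality, they showed that many of these are not $3$-manifold groups, although all the groups in \cite{hst} are virtually $3$-manifold groups. These are separation arguments, and they need codimension one. For products, where the codimension is larger, Schreve proved the following.

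\begin{Theorem}[{\cite[Theorem 1.2]{s}}]\label{t:main}
Let $G=G_1\times\dots\times G_k$, where each $G_i$ is one of the examples of \cite{kk} or \cite{hst} and has a gluing map of degree divisible by $4$. Then
$$\actdim(G)\ge 3k+1.$$
\end{Theorem}

The only earlier proof we know is the one in \cite{s}. It evaluates the Wu invariant on cycles with twisted coefficients, and builds these cycles by signed cone and join formulas. It then develops a coarse Wu invariant and applies it to complexes in CAT(0) boundaries. It also uses two deep facts: that a contractible open manifold becomes Euclidean after stabilization, and that orientation-preserving homeomorphisms of $\rr^N$ are isotopic to the identity.

Our proof needs none of this. The universal cover of each complex contains three half-planes with a common boundary line, and a group element $g_i$ translates the line while exchanging two of them. We fold a solid cylinder $D^2\times\rr$ onto these half-planes, so that opposite sides of the cylinder land far apart. A product of $k$ long segments of such cylinders is a $3k$-ball. If $G$ acts properly on a contractible $3k$-manifold $M$, then antipodal pairs on the boundary of this ball give an odd map from $S^{3k-1}$ to the space of pairs of distinct points of $M$, which has the homology of $S^{3k-1}$. Sliding the ball along the first cylinder shows that $g_1$ changes the sign of the degree of this map. But $g_1$ is a square, so it cannot change the sign. The degree is therefore zero, contrary to Borsuk's theorem.

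The half-planes, and the idea of playing an odd integer against a square that exchanges two of them, are Schreve's \cite[Sections 3.1, 6.2, 6.3]{s}. Our degree stands in for his Wu invariant. What we add is the parametrization by a ball, which makes products immediate and leaves a translation as the only homotopy. Pairs of distant points were used to bound action dimension in \cite{bkk} and \cite{yoon}. Folding a circle onto a tripod without identifying antipodes is a known device; see \cite{ij} for such maps in all dimensions.

Schreve also asked for the exact action dimension of these products \cite[Question 1.1]{s}. Sliding the ball in all $k$ directions answers this under the same hypothesis. As far as we know, this result is new.

\begin{Theorem}\label{t:sharp}
For $G$ as in Theorem \ref{t:main}, $\actdim(G)=4k$.
\end{Theorem}

When the factors come from \cite{hst}, a finite index subgroup of $G$ acts properly on a contractible $3k$-manifold. So the action dimension of a torsion-free group can drop by an arbitrarily large amount in a subgroup of finite index.

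Section \ref{s:background} proves two standard lemmas. Section \ref{s:flips} contains the degree argument, and Section \ref{s:examples} applies it to the examples, which completes the proof of Theorem \ref{t:main}. Section \ref{s:sharp} is needed only for Theorem \ref{t:sharp}.

\section{Background}\label{s:background}

Manifolds are topological, and ``proper action'' means properly discontinuous action by homeomorphisms. If $\actdim(G)\le N$, then $G$ acts properly on a contractible $N$-manifold without boundary: pass to the interior and multiply by a Euclidean space with trivial action. From now on $M$ denotes a contractible manifold without boundary.

\subsection{Equivariant maps}

The universal cover $\widetilde X$ of a finite connected simplicial complex $X$ carries the lifted path metric. A product of such covers carries the maximum of these metrics.

\begin{lemma}\label{l:map}
Let $X=X_1\times\dots\times X_k$ be a product of finite connected complexes, and suppose that $G=\pi_1(X)$ acts properly on $M$. Then there are a $G$-equivariant map $f:\widetilde X\to M$ and $R>0$ such that $f(x)\ne f(y)$ whenever $d(x,y)>R$.
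\end{lemma}

\begin{proof}
Since $G$ permutes the cells of $\widetilde X$ freely and $M$ is contractible, we can build $f$ one orbit of cells at a time. Choose a compact set $K$ with $GK=\widetilde X$. Suppose that $f(x)=f(y)$. After translating, $x\in K$ and $y\in gK$ for some $g$. Then $f(K)$ meets $gf(K)$. Only finitely many $g$ have this property, so $d(x,y)$ is bounded.
\end{proof}

\subsection{Borsuk's theorem}

Let $\cac(M)=\{(x,y)\in M\times M: x\ne y\}$, with the free involution $\iota(x,y)=(y,x)$. A map $F$ from a sphere to $\cac(M)$ is \emph{odd} if $F(-v)=\iota F(v)$. For $M=\rr^N$, the next lemma is Borsuk's theorem on odd maps. The textbook proof \cite[Proposition 2B.6]{hatcher} works for every $M$, and we include it.

\begin{lemma}\label{l:borsuk}
If $\dim M=N\ge2$, then $\cac(M)$ has the homology of $S^{N-1}$, and every odd map $F:S^{N-1}\to\cac(M)$ satisfies $F_*[S^{N-1}]\ne0$ in $H_{N-1}(\cac(M);\zz)\cong\zz$.
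\end{lemma}

\begin{proof}
Write $\cac=\cac(M)$. The first projection $\cac\to M$ is a fibre bundle with fibre $M-\{x\}$ \cite{fn}. As $M$ is contractible,
$$\widetilde H_j(\cac)\cong\widetilde H_j(M-\{x\})\cong H_{j+1}(M,M-\{x\})\cong\widetilde H_j(S^{N-1}).$$

It suffices to prove the second claim with $\zz/2$ coefficients. A double cover $E\to\bar E$ has a natural transfer sequence
$$H_{j+1}(\bar E)\xrightarrow{\ \partial\ }H_j(\bar E)\xrightarrow{\ \tau\ }H_j(E)\longrightarrow H_j(\bar E).$$
For the sphere, $\tau[\rr P^{N-1}]=[S^{N-1}]$, and $\partial^{N-1}[\rr P^{N-1}]$ is the class of a point. Let $\alpha$ be the image of $[\rr P^{N-1}]$ in $H_{N-1}(\cac/\iota)$. By naturality, $\tau\alpha=F_*[S^{N-1}]$ and $\alpha\ne0$. For $E=\cac$, the displayed map $\partial$ is onto when $j\ge N$. The homology of the manifold $\cac/\iota$ vanishes in high degrees, so $H_N(\cac/\iota)=0$. Thus $\tau$ is injective in degree $N-1$, and $\tau\alpha\ne0$.
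\end{proof}

\section{Flips and action dimension}\label{s:flips}

Let $D\subset\cc$ be the closed unit disc.

\begin{definition}
Let $X$ be a finite connected complex. An element $g\in\pi_1(X)$ of infinite order is a \emph{flip} if for every $R>0$ there is a continuous map $\phi:D\times\rr\to\widetilde X$ such that
\begin{itemize}
\item[(a)] $g\phi(z,t)=\phi(\bar z,t+1)$ for all $z$ and $t$;
\item[(b)] $d(\phi(z,t),\phi(-z,t'))>R$ for $|z|=1$ and all $t,t'$.
\end{itemize}
\end{definition}

By (a), $\phi(D\times[j,j+1])$ is the translate by $g^j$ of a fixed compact set. Since $\langle g\rangle\cong\zz$ acts properly on $\widetilde X$, every sufficiently large $T$ also satisfies
\begin{itemize}
\item[(c)] $d(\phi(z,t),\phi(z',t'))>R$ for $|t-t'|\ge 2T$ and all $z,z'$.
\end{itemize}

Regard $S^{3k-1}$ as the unit sphere of $\cc^k\times\rr^k$. Let $r_i$ be the reflection that conjugates the $i$th complex coordinate, and let $e_1,\dots,e_k$ be the standard basis of $\rr^k$. A group acting on $M$ acts diagonally on $\cac(M)$.

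\begin{ProductLemma}
Let $g_i\in G_i=\pi_1(X_i)$ be flips, and suppose that $G=G_1\times\dots\times G_k$ acts properly on $M$. Then there is a continuous family of odd maps $F_s:S^{3k-1}\to\cac(M)$, $s\in\rr^k$, with
\begin{equation}\label{e:slide}
g_i\circ F_s=F_{s+e_i}\circ r_i\qquad(i=1,\dots,k).
\end{equation}
\end{ProductLemma}

\begin{proof}
Take $f$ and $R$ from Lemma \ref{l:map}. For this $R$, choose maps $\phi_i$ for the $g_i$, and a $T$ for which they all satisfy (c). Define $\Phi:D^k\times\rr^k\to M$ by
$$\Phi(z,t)=f\bigl(\phi_1(z_1,t_1),\dots,\phi_k(z_k,t_k)\bigr).$$
Identify $S^{3k-1}$ radially with the boundary of $D^k\times[-T,T]^k$, and put
$$F_s(z,t)=\bigl(\Phi(z,s+t),\ \Phi(-z,s-t)\bigr).$$
At a boundary point, some $|z_i|=1$ or some $|t_i|=T$. By (b) or (c), the points $\phi_i(z_i,s_i+t_i)$ and $\phi_i(-z_i,s_i-t_i)$ are then more than $R$ apart. So $F_s$ takes values in $\cac(M)$. It is visibly odd, and \eqref{e:slide} follows from (a) and the equivariance of $f$.
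\end{proof}

\begin{Theorem}\label{t:flips}
If $g_i\in G_i$ are flips and $g_1$ is a square, then
$$\actdim(G_1\times\dots\times G_k)\ge3k+1.$$
\end{Theorem}

\begin{proof}
Otherwise the product acts properly on some $M$ of dimension $3k$. The maps $F_s$ are all homotopic, so they send $[S^{3k-1}]$ to the same class $\delta\in H_{3k-1}(\cac(M);\zz)\cong\zz$. Since $r_1$ has degree $-1$, equation \eqref{e:slide} gives $g_1\delta=-\delta$. But the group acts on $\zz$ by signs and $g_1$ is a square, so $g_1\delta=\delta$. Hence $\delta=0$, contradicting Lemma \ref{l:borsuk}.
\end{proof}

\section{Examples of groups}\label{s:examples}

\subsection{The complexes}

Both families start from a surface $\Sigma$ with two curves $\gamma_a$ and $\gamma_b$.
\begin{itemize}
\item In \cite{hst}, $\Sigma$ is the disjoint union of two closed orientable surfaces of genus at least $2$, and $\gamma_a,\gamma_b$ are essential simple closed curves, one on each.
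\item In \cite{kk}, $\Sigma$ is a compact connected hyperbolic surface whose boundary components are $\gamma_a$ and $\gamma_b$.
\end{itemize}
Form $X$ by attaching an annulus to $\Sigma$, by an $m$-fold covering of $\gamma_a$ at one end and an $n$-fold covering of $\gamma_b$ at the other, where $m,n\ge1$. The group in question is $\pi_1(X)$. We treat the two families together.

Call the components of the preimage of $\gamma_a\cup\gamma_b$ in $\widetilde X$ \emph{lines}. They cut $\widetilde X$ into \emph{pieces}. Since $X$ is a graph of spaces with $\pi_1$-injective attaching maps, the incidence graph of lines and pieces is a tree \cite{sw}. Each piece is either a \emph{strip}, the universal cover of the annulus, or a \emph{hyperbolic piece}, the universal cover of a compact hyperbolic surface with geodesic boundary. A \emph{side} of a line is the closure of a component of its complement; each side contains exactly one of the pieces adjacent to the line.

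Every line is adjacent to at least one piece of each kind. Its stabilizer is infinite cyclic, and preserves each adjacent hyperbolic piece, because the curves are two-sided or lie in $\partial\Sigma$. A line over $\gamma_a$ is adjacent to $m$ strips, and a generator of its stabilizer permutes them cyclically.

\begin{lemma}\label{l:half}
Let $Q$ be a hyperbolic piece adjacent to a line $\lambda$, and let $c\ne1$ stabilize $\lambda$. Then there is a closed embedding $u$ of $[0,\infty)\times\lambda$ in the side of $\lambda$ containing $Q$, with $u(0,x)=x$ and $u(r,cx)=c\,u(r,x)$.
\end{lemma}

\begin{proof}
A hyperbolic isometry has only one axis, so no nontrivial power of $c$ preserves a second boundary line of $Q$. By the tree structure, $\langle c\rangle$ therefore freely permutes all the lines other than $\lambda$ in this side. For each of them choose, $\langle c\rangle$-equivariantly, an adjacent piece leading away from $\lambda$. Start with $Q$, attach the chosen piece along each boundary line other than $\lambda$, and repeat indefinitely. The union $P$ is a $c$-invariant subcomplex, and is a simply connected surface with boundary $\lambda$.

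The surface $P/\langle c\rangle$ has fundamental group $\zz$, generated by its one boundary circle. Capping that circle gives a sphere or a plane. By the Schoenflies theorem $P/\langle c\rangle$ is a disc or a half-open annulus, and it is not a disc. Now lift a homeomorphism $[0,\infty)\times\lambda/\langle c\rangle\to P/\langle c\rangle$ that is the identity on the boundary.
\end{proof}

\subsection{Folding a cylinder}

Let $\ell$ be a line over $\gamma_a$, and let $a$ generate its stabilizer.

\begin{Theorem}\label{t:example}
If $m$ is even, then $g=a^{m/2}$ is a flip.
\end{Theorem}

\begin{proof}
Identify $\ell$ with $\rr$ so that $g$ acts by $t\mapsto t+1$. We first define three half-planes $u_{-1},u_0,u_1:[0,\infty)\times\rr\to\widetilde X$ with $u_j(0,t)=t$. Lemma \ref{l:half}, applied at $\ell$ with $c=g$, gives $u_0$. Next take a strip $E$ adjacent to $\ell$; its stabilizer is $\langle g^2\rangle$. Apply Lemma \ref{l:half} with $c=g^2$ at the other boundary line of $E$. Together with $E$, this gives a $g^2$-equivariant half-plane $u_1$. Finally let $u_{-1}(r,t)=g\,u_1(r,t-1)$. Then
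\begin{equation}\label{e:swap}
g\,u_j(r,t)=u_{-j}(r,t+1)\qquad(j=-1,0,1).
\end{equation}
Since $gE\ne E$, the half-planes lie in three different sides of $\ell$.

Let $R>0$. The closed $R$-neighbourhood of $\ell$ is compact modulo $\langle g^2\rangle$, and the $u_j$ are $g^2$-equivariant closed embeddings. So there is an $L$ with $d(u_j(r,t),\ell)>R$ whenever $r\ge L$. Divide $D$ into three equal sectors and fold each onto a segment:
$$\phi(\rho e^{i\theta},t)=u_j\bigl(L\rho(1+\cos3\theta),\,t\bigr)\qquad\text{for }\ \Bigl|\theta-\frac{2\pi j}{3}\Bigr|\le\frac{\pi}{3}.$$
The first argument of $u_j$ vanishes where two sectors meet, so $\phi$ is continuous. Property (a) follows from \eqref{e:swap}. If $z=e^{i\theta}$, then $z$ and $-z$ lie in different sectors, so every path from $\phi(z,t)$ to $\phi(-z,t')$ meets $\ell$. These two points have $r$-coordinates $L(1+\cos3\theta)$ and $L(1-\cos3\theta)$. One of these is at least $L$, which proves (b).
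\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
In each factor, name the curves so that $4$ divides $m$. By Theorem \ref{t:example}, the square $(a^{m/4})^2$ is a flip. Apply Theorem \ref{t:flips}.
\end{proof}

\begin{remark}
Divisibility by $4$ was used in only one factor; in the others an even degree is enough. Evenness alone cannot suffice, since for $m=2$, $n=1$ and $\gamma_a$ non-separating, the group of \cite{hst} is a $3$-manifold group \cite[Theorem 1.1]{hst}.
\end{remark}

\section{The exact action dimension}\label{s:sharp}

So far we have used the family $F_s$ along a single segment of $\rr^k$. We now use all of it. The method is that of the parametrized Borsuk--Ulam theorems of Dold \cite{dold} and Fadell--Husseini \cite{fh}. Cohomology in this section has $\zz/2$ coefficients.

\begin{Theorem}\label{t:4k}
If each $G_i$ contains a flip $g_i$ that is a square, then
$$\actdim(G_1\times\dots\times G_k)\ge4k.$$
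\end{Theorem}

\begin{proof}
Suppose that the product acts properly on $M$, with $\dim M=N=4k-1$, and write $\cac=\cac(M)$. Let $g_i=c_i^2$, and consider the free abelian groups
$$A=\langle g_1,\dots,g_k\rangle\ \subset\ A'=\langle c_1,\dots,c_k\rangle.$$
Let $w$ be the generator of $H^1(B\langle\iota\rangle)$, so that $H^*(B(A'\times\langle\iota\rangle))=H^*(BA')[w]$, and likewise for $A$.

For a subgroup $\Lambda\subset A'\times\langle\iota\rangle$, the bundle $\cac\times_\Lambda E\Lambda\to B\Lambda$ has fibre $\cac$, which has the cohomology of $S^{N-1}$. By the Gysin sequence, the kernel of
$$H^*(B\Lambda)\to H^*(\cac\times_\Lambda E\Lambda)$$
is the ideal generated by an Euler class $\varepsilon_\Lambda\in H^N(B\Lambda)$, and these classes are compatible with restriction. For $\Lambda=\langle\iota\rangle$ the target is $H^*(\cac/\iota)$, which vanishes in high degrees, so $\varepsilon_{\langle\iota\rangle}=w^N$. Therefore
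$$\varepsilon_{A'\times\langle\iota\rangle}=w^N+\sum_{j\ge1}\beta_jw^{N-j},\qquad\beta_j\in H^j(BA').$$
Restriction from $A'$ to $A$ is zero on $H^1$, and $H^1$ generates the cohomology ring of a torus. So the $\beta_j$ restrict to zero, and $\varepsilon_{A\times\langle\iota\rangle}=w^N$.

By the Product Lemma, $(s,v)\mapsto F_s(v)$ is an $(A\times\langle\iota\rangle)$-equivariant map $\rr^k\times S^{3k-1}\to\cac$, where
$$g_i(s,v)=(s+e_i,r_iv),\qquad\iota(s,v)=(s,-v).$$
This action is free and proper, so $w^N$ vanishes in the cohomology of its quotient. The quotient is the projective bundle $P(\xi)$ over the torus $BA=\rr^k/\zz^k$, where $\xi$ is the sum of a trivial bundle of rank $2k$ and $k$ line bundles. The first Stiefel--Whitney classes $x_1,\dots,x_k$ of these line bundles are the standard basis of $H^1(BA)$, and $w$ is the class of the tautological line bundle. The projective bundle formula \cite[Chapter 17]{husemoller} says that
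$$H^*(P(\xi))=H^*(BA)[w]\big/\bigl(w^{2k}p\bigr),\qquad p=\prod_{i=1}^k(w+x_i).$$
Hence $w^{4k-1}=q\,w^{2k}p$ for some $q\in H^*(BA)[w]$. Since $x_i^2=0$, we have $p^2=w^{2k}$, and multiplying by $p$ gives $w^{4k-1}p=q\,w^{4k}$. Comparing coefficients of $w^{4k-1}$ gives $x_1\cdots x_k=0$, which is false on the $k$-torus.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sharp}]
The lower bound follows from Theorems \ref{t:example} and \ref{t:4k}. The upper bound was noted in \cite{s}. Indeed, each $\widetilde X_i$ is a tree of contractible spaces, so $X_i$ is aspherical. Like any finite $2$-complex, $X_i$ is homotopy equivalent to a compact $4$-manifold, built with one handle for each cell. The universal cover of the product of these manifolds is a contractible $4k$-manifold with a proper $G$-action.
\end{proof}

\end{document}
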